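\documentclass[12pt]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{assumpt}[equation]{Assumptions}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\g{\mathfrak{g}}

\begin{document}

\title[Coroot actions on contact Fano manifolds]
{Coroot actions and homogeneity of contact Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact Fano manifolds, torus actions, adjoint varieties,
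quaternion-K\"ahler manifolds}

\begin{abstract}
We give a short proof of a theorem of Buczy\'nski and Wi\'sniewski:
if the automorphism group of a $(2n+1)$-dimensional contact Fano
manifold is reductive and its rank is at least $n-2$, then the manifold
is an adjoint variety. A suitable coroot has an isolated source with
tangent weights $(2,1,\dots,1)$. The $2n$ coordinates of weight one on
the open Bia{\l}ynicki-Birula cell extend to sections of the contact
line bundle, and the resulting vector fields force a closed orbit to be
open. The argument does not depend on the type of the group. It uses
neither localization formulas nor moduli of conics.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex manifold of dimension $2n+1\ge 3$. A \emph{contact
structure} on $X$ is a surjection $\theta\colon TX\to L$ onto a line
bundle, such that $d\theta$ gives a nondegenerate pairing
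$\bigwedge^2F\to L$ on $F=\ker\theta$. It follows that $-K_X=(n+1)L$.
When $X$ is projective and $L$ is ample, one speaks of a \emph{contact
Fano manifold}. The model example is the \emph{adjoint variety} of a
simple group, that is, the closed orbit in the projectivization of its
Lie algebra. Contact Fano manifolds also occur in Riemannian geometry,
as twistor spaces of positive quaternion-K\"ahler manifolds.

\subsection{Contact Fano manifolds with a large reductive group}

Our purpose is to give a simple proof of the main result of Buczy\'nski
and Wi\'sniewski \cite[Thm~1.3]{BW}.

\begin{thm}\label{thm_main}
Suppose $X$ is a contact Fano manifold, $\dim X=2n+1$, and $\Aut(X)$ is
reductive of rank at least $n-2$. Then $X$ is an adjoint variety, and in
particular it is homogeneous. The manifolds that occur are exactly those
of Table~\ref{tab_list}.
\end{thm}

\begin{table}[hbt]
\centering\small
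\begin{tabular}{||c|c|c||}
\hline\hline
type & $X$ & $n$\\
\hline\hline
$A_{n+1}$ & $\PP(T^*\PP^{n+1})$ & any\\ \hline
$C_{n+1}$ & $\PP^{2n+1}$ & any\\ \hline
$G_2$ & the adjoint variety of $G_2$ & $2$\\ \hline
$B_3,B_4,B_5$ & lines on a smooth quadric of dimension $n+2$ & $3,5,7$\\ \hline
$D_4,D_5,D_6$ & lines on a smooth quadric of dimension $n+2$ & $4,6,8$\\
\hline\hline
\end{tabular}
\medskip
\caption{The manifolds of Theorem~\ref{thm_main}.}\label{tab_list}
\end{table}

For completeness we also deduce the other three theorems announced in
\cite{BW}.

\begin{cor}\label{cor_low}
A contact Fano manifold of dimension at most $9$ with reductive
automorphism group is an adjoint variety.
\end{cor}

\begin{cor}\label{cor_qK}
Let $\mathcal M$ be a compact quaternion-K\"ahler manifold of dimension
$4n\ge 8$ and positive scalar curvature. If $n\le4$, or if the rank of
its isometry group is at least $n-2$, then $\mathcal M$ is homothetic to
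a Wolf space.
\end{cor}

\subsection{Earlier proofs}

The proof in \cite{BW} has two parts. The first shows that the extremal
fixed components of a maximal torus are points. The second, much longer
one recognizes $X$. It shows that the group is simple, goes through the
root polytopes type by type, and compares fixed point data with those of
homogeneous models by localization in $K$-theory. The cases $n\le 2$ are
quoted from \cite{Ye,Druel}, and some steps use a computer.

Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} lowered the
bound on the rank to $\max(2,(n-3)/2)$. Their recognition theorem
\cite[Thm~5.1]{ORSW} relies on localization and on a classification of
$\CC^*$-actions of bandwidth three.

In 2026 the hypotheses on $\Aut(X)$ were removed altogether by OpenAI
\cite{OpenAI}, and Hu, Liu and Wan \cite{HLW} independently settled the
case of twistor spaces. Simplified proofs are given in \cite{HLW2} and
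by Fu \cite{Fu}. These start from the Legendrian variety of tangents to
contact lines and its secant variety. They smooth a pair of lines to a
conic transverse to $F$, extend a two-point tensor over the boundary of
a space of stable maps, and descend the resulting multivalued vector
fields to $X$.

That theorem is stronger than Theorem~\ref{thm_main}, and we neither use
nor reprove it. We show that Theorem~\ref{thm_main} needs none of those
constructions, and that the whole second part of \cite{BW} can be
replaced by a count of sections of $L$ in a single weight.

\subsection{Outline of the proof and its sources}

Sections~\ref{sec_weights} and~\ref{sec_BB} do not involve contact
structures. Their main point is Lemma~\ref{lem_extension}: if
$\Pic X=\ZZ\cdot L$, then sections of $L$ over the open cell of a
$\CC^*$-action extend to $X$ not only in the highest weight, but also in
the next one.

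In Section~\ref{sec_contact} we choose a fixed point of the maximal
torus at which the weight $\alpha$ of $L$ is longest. The bound on the
rank makes this point isolated, and then $\alpha$ is a root. Applied to
the coroot $\alpha^\vee$, Lemma~\ref{lem_extension} shows that the orbit
of the point, which is closed, has dimension $2n+1$. The proof of
Theorem~\ref{thm_main} ends in Subsection~\ref{subsec_main}. The rest of
Section~\ref{sec_proofs} serves only the corollaries.

The proof that the point is isolated follows the idea of
\cite[Lem.~4.7]{BW}, which compares sections on a Fano manifold of
dimension at most three with a root space. In particular,
Lemma~\ref{lem_RR}, Corollary~\ref{cor_source}(1),(2) and
formula~\eqref{equ_pairs} correspond to
\cite[Lem.~3.4, 3.6, 3.7, 4.1]{BW}. We prove them again here.
Lemma~\ref{lem_orbit} is standard. The grading by the coroot of a long
root is classical \cite{Wolf}, and the corresponding action also appears
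in \cite{ORSW}. What seems to be new is the use of the second highest
weight to obtain the criterion of Proposition~\ref{prop_recognition}.

We take for granted basic facts on reductive groups, Kodaira vanishing,
rational connectedness of Fano manifolds, and the Bia{\l}ynicki-Birula
decomposition. From contact geometry we need only the three standard
facts in Theorem~\ref{thm_known}, which are also used in \cite{BW} and
\cite{Fu}.

\subsection{Notation}

\begin{itemize}
\item Manifolds are connected, and varieties are defined over $\CC$.
\item If a torus acts on a vector space $V$, then $V_w$ is the subspace
of weight $w$.
\item If $A$ is a linearized line bundle and $z$ is a fixed point, then
$\mu_A(z)$ is the weight of the fiber $A_z$. It is constant on each
fixed component $Z$, and we also write $\mu_A(Z)$.
\item The action on sections is $(t\cdot s)(x)=t\cdot s(t^{-1}\cdot x)$.
Thus an eigensection which does not vanish at a fixed point $z$ has
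weight $\mu_A(z)$.
\item For an action of $\CC^*$ we put $x_0=\lim_{t\to0}t\cdot x$ and
$x_\infty=\lim_{t\to\infty}t\cdot x$.
\end{itemize}

\section{Weights and sections}\label{sec_weights}

\subsection{Weights along an orbit}

\begin{lemma}\label{lem_orbit}
Let $\CC^*$ act on a projective manifold $X$ with a linearized line
bundle $A$, and let $x\in X$.
\begin{enumerate}
\item If $s\in H^0(X,A)_w$ and $s(x)\ne0$, then $w\le\mu_A(x_0)$.
\item If $A$ is ample and $x$ is not fixed, then
$\mu_A(x_0)>\mu_A(x_\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $t\mapsto t\cdot x$ to $f\colon\PP^1\to X$ and choose
$0\ne a\in A_x$. The section $\sigma(t)=t\cdot a$ of $f^*A$ has no zeros
or poles on $\CC^*$. In equivariant trivializations near $0$ and
$\infty$ one reads off its orders there, which are $\mu_A(x_0)$ and
$-\mu_A(x_\infty)$. Hence $\deg f^*A=\mu_A(x_0)-\mu_A(x_\infty)$, which
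gives (2). For (1) take $a=s(x)$. Then $f^*s=t^{-w}\sigma$, and this
section is regular at $0$.
\end{proof}

\begin{cor}\label{cor_trivial}
Let a torus $H$ act on a projective manifold $X$ with an ample
linearized line bundle $A$. If $\mu_A$ is constant on $X^H$, then the
action on $X$ is trivial.
\end{cor}

\begin{proof}
Let $\lambda$ be a one-parameter subgroup of $H$. Each component of its
fixed locus is $H$-invariant, so it meets $X^H$ by Borel's fixed point
theorem. Thus $\lambda$ has the same weight on $A$ at all its fixed
points. By Lemma~\ref{lem_orbit}(2) it fixes every point.
\end{proof}

\subsection{Fano manifolds of large index}

\begin{lemma}\label{lem_RR}
Let $A$ be an ample line bundle on a projective manifold $Z$ of
dimension $d\ge1$. If $-K_Z=iA$ for an integer $i\ge\max(1,d-2)$, then
$h^0(Z,A)\ge2$.
\end{lemma}

\begin{proof}
The polynomial $p(m)=\chi(Z,A^{\otimes m})$ has degree $d$ and positive
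leading coefficient. By Kodaira vanishing, $p(1)=h^0(Z,A)$, $p(0)=1$,
and $p(m)=0$ for integers $-i<m<0$. By Serre duality,
$p(-i-m)=(-1)^dp(m)$. So $p$ has at most three further roots, and they
are symmetric about $-i/2$. Therefore
\[
 p(m)=\binom{m+i-1}{i-1}\Bigl(1+\frac{2m}{i}\Bigr)^{\epsilon}
 \bigl(1+a\,m(m+i)\bigr)
\]
with $\epsilon\in\{0,1\}$, and the sign of the leading coefficient gives
$a\ge0$. Thus $p$ is nonconstant with nonnegative coefficients, and
$p(1)>p(0)=1$.
\end{proof}

\section{The open Bia{\l}ynicki-Birula cell}\label{sec_BB}

In this section $\CC^*$ acts on a projective manifold $X$, and $L$ is an
ample linearized line bundle.

\begin{thm}[\cite{BB}]\label{thm_BB}
Every fixed component $Z$ is smooth, and $T_zZ=(T_zX)_0$ for $z\in Z$.
The cell $\{x: x_0\in Z\}$ is locally closed, and $x\mapsto x_0$ makes
it a Zariski locally trivial fibration over $Z$. The fiber over $z$ is
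equivariantly isomorphic to $\bigoplus_{w>0}(T_zX)_w$. The same holds
for $x_\infty$ and the negative weights.
\end{thm}

Exactly one of the cells $\{x:x_0\in Z\}$ is open. We denote it by $U$,
its fixed component by $Y$, and the fibration by $\pi\colon U\to Y$. The
component $Y$ is called the \emph{source}. It is the only one with no
negative tangent weights. Hence a fixed point $z\notin Y$ equals
$x_\infty$ for some nonfixed $x$, and by Lemma~\ref{lem_orbit}(2) the
maximum of $\mu_L$ is not attained at $z$. As weights are integers,
\begin{equation}\label{equ_gap}
 \mu_L(z)\le\mu_L(Y)-1\quad\text{for every fixed point } z\notin Y.
\end{equation}

\begin{lemma}\label{lem_extension}
Suppose $\Pic X=\ZZ\cdot L$. Then every section $s\in H^0(U,L)$ of
weight $\mu_L(Y)$ or $\mu_L(Y)-1$ extends to $X$.
\end{lemma}

\begin{proof}
Twist the linearization so that $\mu_L(Y)=0$. Then $s$ has weight
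$w\ge-1$. View $s$ as a rational section on $X$, and suppose its divisor
of poles $D$ is nonzero. This divisor is invariant and disjoint from
$U$. It is the zero divisor of some $\tau\in H^0(X,L^{\otimes k})$ with
$k\ge1$. Since $D$ is invariant, $\tau$ is an eigensection, and since
$\tau$ does not vanish on $Y$, its weight is $0$.

Now $s\tau$ is a regular section of $L^{\otimes(k+1)}$ of weight $w$,
and it does not vanish at a general point $x$ of a component of $D$. The
limit $x_0$ lies on $D$, hence outside $Y$. Lemma~\ref{lem_orbit}(1) and
\eqref{equ_gap} give
\[
 w\le(k+1)\,\mu_L(x_0)\le-(k+1)\le-2,
\]
a contradiction.
\end{proof}

\begin{cor}\label{cor_source}
Suppose $X$ is Fano and $\Pic X=\ZZ\cdot L$. Put $m=\mu_L(Y)$.
\begin{enumerate}
\item If $\dim Y>0$, then $-K_Y=iL|_Y$ for an integer $i\ge1$.
\item The restriction $H^0(X,L)\to H^0(Y,L|_Y)$ is surjective.
\item If $Y=\{y\}$, then $\dim H^0(X,L)_{m-1}\ge\dim\,(T_yX)_1$.
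\end{enumerate}
\end{cor}

\begin{proof}
Since $\pi$ is a locally trivial fibration in affine spaces,
$\pi^*\colon\Pic Y\to\Pic U$ is an isomorphism, whose inverse is the
restriction to $Y$. The map $\Pic X\to\Pic U$ is onto, so $L|_Y$
generates $\Pic Y$. The Fano manifold $X$ is rationally connected
\cite[V.2]{Kollar}, and hence so is $Y$. If $\dim Y>0$, then $-K_Y$ has
positive degree on a free rational curve. This proves (1).

Choose an isomorphism $L|_U\simeq\pi^*(L|_Y)$ which is the identity over
$Y$. Invertible regular functions on $U$ are constant, so the
linearizations of the two sides differ by a character. They agree over
$Y$, so the isomorphism is equivariant. Thus for $s\in H^0(Y,L|_Y)$ the
section $\pi^*s$ has weight $m$, and it extends to $X$ by
Lemma~\ref{lem_extension}. This proves (2).

If $Y=\{y\}$, identify $U$ with $T_yX$ and take $s\ne0$. For every
linear form $\ell\in(T_y^*X)_{-1}$ the section $\ell\cdot\pi^*s$ has
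weight $m-1$, so it extends as well. This proves (3).
\end{proof}

\section{The longest weight on a contact manifold}\label{sec_contact}

\begin{thm}\label{thm_known}
Let $X$ be a contact Fano manifold of dimension $2n+1$.
\begin{enumerate}
\item Either $\Pic X=\ZZ\cdot L$, or $X$ is isomorphic to $\PP^{2n+1}$
or $\PP(T^*\PP^{n+1})$ \textup{(\cite[Thm~1.1]{KPSW} with
\cite{Mori,KO})}.
\item If $\Pic X=\ZZ\cdot L$, then every automorphism of $X$ preserves
$F$ \textup{(\cite[Cor.~4.5]{Kebekus})}.
\item The form $\theta$ maps the Lie algebra of $\Aut(X,F)$
isomorphically and equivariantly onto $H^0(X,L)$
\textup{(\cite[Prop.~1.1]{Beauville})}.
\end{enumerate}
\end{thm}

For the rest of this section we work in the following setting.

\begin{assumpt}\label{assumptions}
$X$ is a contact Fano manifold of dimension $2n+1$ with
$\Pic X=\ZZ\cdot L$. The identity component $G$ of $\Aut(X)$ is
reductive of rank $r\ge1$, with Lie algebra $\g$ and a maximal torus
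$H$.
\end{assumpt}

By Theorem~\ref{thm_known}, the group $G$ acts on $L=TX/F$, and
$H^0(X,L)=\g$ as representations. Let $M$ be the character lattice of
$H$. Fix a rational scalar product on $M\otimes\QQ$ invariant under the
Weyl group. Choose $y\in X^H$ such that
\[
 \alpha=\mu_L(y)\quad\text{has the largest possible length,}
\]
and let $Y$ be the component of $X^H$ containing $y$. By
Corollary~\ref{cor_trivial} we have $\alpha\ne0$.

The pairing $\bigwedge^2F_y\to L_y$ is nondegenerate and
$H$-equivariant, so $F_y$ has a symplectic basis of eigenvectors. Hence
the weights of $H$ on $T_yX$ have the form
\begin{equation}\label{equ_pairs}
 \alpha,\qquad \nu_1,\ \alpha-\nu_1,\qquad\dots,\qquad
 \nu_n,\ \alpha-\nu_n.
\end{equation}

\subsection{The fixed component is a point}

\begin{lemma}\label{lem_longest}
Let $\lambda$ be a one-parameter subgroup of $H$ such that the
functional $\langle\lambda,\cdot\rangle$ on $M$ is a positive multiple
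of $(\alpha,\cdot)$. Then $Y$ is the source of $\lambda$.
\end{lemma}

\begin{proof}
The source $Y'$ of $\lambda$ is $H$-invariant, so it contains $H$-fixed
points. For any such point $z$, inequality \eqref{equ_gap} gives
$(\alpha,\mu_L(z))\ge(\alpha,\alpha)$, with equality only if $y\in Y'$.
But $\mu_L(z)$ is not longer than $\alpha$, so $\mu_L(z)=\alpha$. Thus
$y\in Y'$ and $Y\subset Y'$. By Corollary~\ref{cor_trivial} the torus
$H$ acts trivially on $Y'$, so $Y'=Y$.
\end{proof}

Such a $\lambda$ exists because the scalar product is rational. By
Corollary~\ref{cor_source}(2), the restriction $\g\to H^0(Y,L|_Y)$ is
onto. It is $H$-equivariant, and $H$ acts on its target with weight
$\alpha\neq0$. Root spaces of a reductive group are lines, so
\begin{equation}\label{equ_root}
 h^0(Y,L|_Y)\le\dim\g_\alpha\le1.
\end{equation}

\begin{lemma}\label{lem_point}
If $r\ge n-2$, then $Y=\{y\}$.
\end{lemma}

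\begin{proof}
The weights \eqref{equ_pairs} span $M\otimes\QQ$. Otherwise a nontrivial
one-parameter subgroup would act trivially on $T_yX$, hence on $X$ by
Theorem~\ref{thm_BB}. The zero weight occurs at least $\dim Y$ times, so
at least $\dim Y$ of the $n$ pairs are equal to $\{0,\alpha\}$. Each
remaining pair adds at most one dimension to the span of $\alpha$. Thus
$r\le1+n-\dim Y$, and $\dim Y\le3$.

If $\dim Y>0$, then Corollary~\ref{cor_source}(1) and Lemma~\ref{lem_RR}
give $h^0(Y,L|_Y)\ge2$, contrary to \eqref{equ_root}.
\end{proof}

\subsection{Recognizing the adjoint variety}

The next statement needs no relation between $r$ and $n$.

\begin{prop}\label{prop_recognition}
Under Assumptions~\ref{assumptions}, suppose $Y=\{y\}$. Then $G$ is
simple and $X$ is its adjoint variety.
\end{prop}

\begin{proof}
\emph{Step 1, in which we count vector fields.}
By \eqref{equ_root} the weight $\alpha$ is a root. Its coroot
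$\alpha^\vee\colon\CC^*\to H$ satisfies
$\langle\alpha^\vee,\cdot\rangle=2(\alpha,\cdot)/(\alpha,\alpha)$, so by
Lemma~\ref{lem_longest} its source is $\{y\}$. Hence the weights of
$\alpha^\vee$ on $T_yX$ are positive integers. By \eqref{equ_pairs},
those on $F_y$ come in pairs with sum
$\langle\alpha^\vee,\alpha\rangle=2$. So all $2n$ of them are equal
to~$1$, while the weight on $L_y$ is $2$.

Write $\g=\bigoplus_j\g(j)$ for the grading by the weights of
$\alpha^\vee$. We have $\g_\alpha\subset\g(2)$, and
Corollary~\ref{cor_source}(3) with $m=2$ gives $\dim\g(1)\ge2n$. Thus
the parabolic subalgebra $\mathfrak p=\bigoplus_{j\le0}\g(j)$ satisfies
\begin{equation}\label{equ_count}
 \dim\g/\mathfrak p\ge2n+1.
\end{equation}

\emph{Step 2, in which we find the stabilizer $G_y$.}
The differential $\g\to T_yX$ of the orbit map is $H$-equivariant, and
$\alpha^\vee$ has only positive weights on its target. Hence
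$\mathfrak p\subset\Lie G_y$.

The group $G_y$ preserves the kernel of the surjection
$\g=H^0(X,L)\to L_y$. This kernel is the sum of all weight spaces of $H$
other than $\g_\alpha$. Its orthogonal, with respect to an invariant
nondegenerate symmetric form on $\g$, is the line $\g_{-\alpha}$. So
$G_y$ is contained in the stabilizer $P$ of the point
$[\g_{-\alpha}]\in\PP(\g)$.

The algebra $\Lie P$ is graded. If $0\ne\xi\in\g(j)$ with $j>0$, then
$[\g_{-\alpha},\xi]\ne0$ by the representation theory of
$\mathfrak{sl}_2$. This bracket lies in $\g(j-2)$, whereas
$\g_{-\alpha}\subset\g(-2)$, so $\xi\notin\Lie P$. We obtain
\[
 \mathfrak p\subset\Lie G_y\subset\Lie P\subset\mathfrak p.
\]
Parabolic subgroups are connected, hence $G_y=P$.

\emph{Step 3, in which we conclude.}
The orbit $G\cdot y\simeq G/P$ is projective, and by \eqref{equ_count}
its dimension is at least $\dim X$. Therefore
$X=G\cdot y\simeq G\cdot[\g_{-\alpha}]$, which is a closed orbit in
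$\PP(\g)$. The center of $G$ acts trivially on this orbit, and so does
every simple factor of which $\alpha$ is not a root. Since $G$ acts
faithfully on $X$, it is simple.
\end{proof}

\section{Proofs of the main statements and final remarks}
\label{sec_proofs}

\subsection{Groups of high rank}\label{subsec_main}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The manifolds $\PP^{2n+1}$ and $\PP(T^*\PP^{n+1})$ are the adjoint
varieties of types $C_{n+1}$ and $A_{n+1}$. By
Theorem~\ref{thm_known}(1) we may thus assume $\Pic X=\ZZ\cdot L$.

The rank $r$ of $\Aut(X)$ is positive. For $n\ge3$ this follows from the
hypothesis. For $n\le2$ we have $n+1\ge\dim X-2$, so Lemma~\ref{lem_RR}
gives $\dim\Aut(X)=h^0(X,L)>0$, and a reductive group of positive
dimension has positive rank. Hence Assumptions~\ref{assumptions} hold.
By Lemma~\ref{lem_point} and Proposition~\ref{prop_recognition}, $X$ is
the adjoint variety of a simple group of rank $r\ge n-2$.

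It remains to read off the list. The adjoint varieties have the
following values of $n$:
\[
\begin{array}{c|cccccccc}
\text{type}&A_r,\,C_r&B_r\ (r\ge3)&D_r\ (r\ge4)&G_2&F_4&E_6&E_7&E_8\\
\hline
n&r-1&2r-3&2r-4&2&7&10&16&28
\end{array}
\]
The inequality $r\ge n-2$ selects the entries of Table~\ref{tab_list}.
Conversely, each entry satisfies the hypotheses, because the connected
automorphism group of a rational homogeneous manifold is semisimple
\cite{Demazure}.
\end{proof}

\begin{rem}
A longest weight is a vertex of the convex hull of $\mu_L(X^H)$, so $Y$
is an extremal component in the sense of \cite{BW}. Hence
Proposition~\ref{prop_recognition} also reproves the recognition theorem
\cite[Thm~5.1]{ORSW} for $\Pic X=\ZZ\cdot L$, without the assumption
$r\ge2$ made there.
\end{rem}

\subsection{Dimensions seven and nine}

The following bound is \cite[Thm~6.1]{BW}, which adapts
\cite[Thm~7.5]{Salamon}. We use the same two tools, Riemann--Roch and
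the Bogomolov inequality, but need neither a computer nor the stability
of $TX$.

\begin{lemma}\label{lem_79}
Let $X$ be a contact Fano manifold with $\Pic X=\ZZ\cdot L$. If $n=3$,
then $h^0(X,L)\ge5$. If $n=4$, then $h^0(X,L)\ge8$.
\end{lemma}

\begin{proof}
Put $d=2n+1$ and define $\kappa$ by
$(c_1^2-2c_2)(TX)\cdot L^{d-2}=\kappa L^d$. We first show that
$\kappa\le n+1$.

Let $0\to\mathcal O_X\to E\to TX\to0$ be the Atiyah extension of $L$.
Sections of $E$ are the $\CC^*$-invariant vector fields on the
complement of the zero section in $L^*$. There $d\theta$ is a symplectic
form, homogeneous of degree one, so $E\simeq E^*\otimes L$. Let $E_j$ be
the Harder--Narasimhan factors of $E$, of ranks $r_j$, and write
$c_1(E_j)=r_js_jL$. A general free rational curve avoids the locus where
some $E_j$ is not locally free \cite[II.3.7]{Kollar}, and the pullback
of $E$ to it is globally generated. Hence the smallest $s_j$ is
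nonnegative, and by self-duality the largest is at most $1$.

The Bogomolov inequality for the semistable sheaf $E_j$
\cite[Thm~0.1]{Langer} reads
$(c_1^2-2c_2)(E_j)\cdot L^{d-2}\le r_js_j^2L^d$. The class $c_1^2-2c_2$
is additive in exact sequences, so
\[
 \kappa\le\sum r_js_j^2\le\sum r_js_j=n+1.
\]

Now put $u=m+\frac{n+1}2$. By Riemann--Roch,
$p(m)=\chi(X,L^{\otimes m})$ is the odd polynomial in $u$
\[
 p(m)=\int_Xe^{uL}\hat A(X)=\frac{L^d}{d!}
 \Bigl(u^d-\frac{d(d-1)\kappa}{24}\,u^{d-2}+\cdots\Bigr).
\]
It vanishes at $m=-1,\dots,-n$ and at $u=0$. For $n=3$ and $n=4$,
respectively, we therefore have $p(m)=R(m)\,Q(u^2)$ with
\[
 R(m)=\binom{m+3}{3}\qquad\text{and}\qquad
 R(m)=\binom{m+4}{4}\frac{2m+5}{5},
\]
where $Q(v)=a(v^2-bv+c)$ and $a>0$. Comparing the coefficients of
$u^{d-2}$ gives $b=\frac74\kappa-1\le6$ and
$b=3\kappa-\frac52\le\frac{25}2$, respectively.

Let $v_0<v_1$ be the values of $u^2$ at $m=0$ and $m=1$. Their sum is
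$13$ and $\frac{37}2$, respectively. In both cases
\[
 Q(v_1)-Q(v_0)=a(v_1-v_0)(v_0+v_1-b)>0.
\]
Since $Q(v_0)=p(0)=1$, we get $h^0(X,L)=p(1)>R(1)$, and $R(1)$ equals
$4$ and $7$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_low}]
For $n\le2$ the bound on the rank in Theorem~\ref{thm_main} is
automatic. For $n=3,4$ we may assume $\Pic X=\ZZ\cdot L$, and then
$\dim\Aut(X)\ge5$ by Lemma~\ref{lem_79} and Theorem~\ref{thm_known}. A
reductive group of rank at most one has dimension at most three. So the
rank is at least $2\ge n-2$, and Theorem~\ref{thm_main} applies.
\end{proof}

\subsection{Quaternion-K\"ahler manifolds}

\begin{proof}[Proof of Corollary~\ref{cor_qK}]
The twistor space $X$ of $\mathcal M$ is a K\"ahler--Einstein contact
Fano manifold of dimension $2n+1$ \cite{Salamon}, so $\Aut(X)$ is
reductive \cite{Matsushima}. The connected isometry group of
$\mathcal M$ embeds in $\Aut(X)$, so its rank is at most that of
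$\Aut(X)$. By Corollary~\ref{cor_low} or Theorem~\ref{thm_main}, $X$ is
an adjoint variety, that is, the twistor space of a Wolf space
\cite{Wolf}. Finally, the complex manifold $X$ determines $\mathcal M$
up to homothety \cite[Thm~3.2]{LS}.
\end{proof}

\end{document}
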